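\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\Oh}{\mathcal O}
\allowdisplaybreaks

\begin{document}

\title[The optimal constant in the LIL for lacunary systems]{The optimal constant in the law of the iterated logarithm for lacunary systems under Diophantine conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A55, 60F15; Secondary 11D04, 11K38}
\keywords{Lacunary sums, law of the iterated logarithm, Diophantine equations, discrepancy}

\begin{abstract}
Whether a lacunary sum $\sum f(n_kx)$ obeys the law of the iterated logarithm (LIL) with the constant $\|f\|_2$ of the independent case is tied to the number of solutions $k,\ell\le N$ of the equations $an_k-bn_\ell=c$. The bound $\Oh(N/(\log N)^{\alpha})$ is known to suffice for $\alpha>1$, and Aistleitner, Fr\"uhwirth and Prochno showed that it does not suffice for $\alpha<1$. We determine the exact range of the limsup for every function of bounded variation, every gap ratio $q$ and every saving. For $0<\alpha\le1$ the limsup lies between $\|f\|_2$ and $\max\{\|f\|_2,\sqrt{1-\alpha}\,\sigma_q(f)\}$, where $\sigma_q$ is a norm given by a variational formula, and a single sequence attains the upper bound for all $f$. It follows that a saving guarantees the LIL for all $f$ if and only if it is at least $(\log N)^{1-o(1)}$. For trigonometric polynomials of degree $d$ the critical exponent is $1-1/d$, which proves a conjecture of the same three authors.
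\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\varphi(N)=\sqrt{2N\log\log N}$. By the law of the iterated logarithm (LIL) of Hartman and Wintner \cite{HW}, independent and identically distributed random variables with mean zero and variance $\sigma^2$ satisfy $\limsup|X_1+\dots+X_N|/\varphi(N)=\sigma$ almost surely. Erd\H os and G\'al \cite{EG} proved the same for the dependent variables $\cos(2\pi n_kx)$ on $[0,1]$ with Lebesgue measure $\lambda$, provided that the positive integers $n_k$ are lacunary, that is,
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1,\qquad k\ge1.
\end{equation}
The corresponding central limit theorem (CLT) is due to Salem and Zygmund \cite{SZ}.

Now replace the cosine by a real function $f$ with
\begin{equation}\label{bv}
f(x+1)=f(x),\qquad\int_0^1f(x)\,dx=0,\qquad\operatorname{Var}_{[0,1]}f<\infty,
\end{equation}
and put
\[
S_N(x)=\sum_{k=1}^Nf(n_kx),\qquad\Lambda_f(x)=\limsup_{N\to\infty}\frac{|S_N(x)|}{\varphi(N)}.
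\]
By work of Takahashi \cite{Tak} and Philipp \cite{Ph}, the function $\Lambda_f$ is essentially bounded. However, the identity
\begin{equation}\label{lil}
\Lambda_f=\|f\|_2\qquad\text{a.e.},
\end{equation}
which independence would predict, can fail. In the example of Erd\H os and Fortet (see \cite{Kac}), where $f(x)=\cos2\pi x+\cos4\pi x$ and $n_k=2^k-1$, one has $\Lambda_f(x)=\sqrt2\,|\cos\pi x|$ a.e.

Such effects are measured by the counting function
\[
L(N,a,b,c)=\#\{1\le k,\ell\le N:\ an_k-bn_\ell=c\}.
\]
We call $\psi:\mathbb N\to[1,\infty)$ a \emph{saving} if $\psi(N)\to\infty$ and both $\psi(N)$ and $N/\psi(N)$ are non-decreasing. We consider the condition that for all $a,b\in\mathbb N$ with $a\ne b$,
\begin{equation}\label{dio}
L(N,a,b,c)=\Oh\Big(\frac N{\psi(N)}\Big)\qquad\text{uniformly in }c\in\mathbb Z,
\end{equation}
where the implied constant may depend on $a$ and $b$. Aistleitner and Berkes \cite{AB} proved that every saving implies the CLT. Aistleitner \cite{A} obtained \eqref{lil} for savings of order $(\log N)^{1+\varepsilon}$, and Aistleitner, Fukuyama and Furuya \cite{AFF} relaxed the hypothesis for $c=0$. In the other direction, Aistleitner, Fr\"uhwirth and Prochno \cite[Theorem 1]{AFP} constructed, for all $\varepsilon\in(0,1)$ and $K>0$, a lacunary sequence with a saving of order $(\log N)^{1-\varepsilon}$ and a trigonometric polynomial $f$ such that $\Lambda_f\ge K\|f\|_2$ a.e. In \cite{AFP2} they showed that for trigonometric polynomials \eqref{dio} forces Gaussian tails up to about $\sqrt{2\log\psi(N)}$ standard deviations, and in general no further.

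These results leave open what happens for savings close to $\log N$, and how large $\Lambda_f$ can be for a given $f$. It is conjectured in \cite[Section 4]{AFP} that for trigonometric polynomials of degree at most $d$ the optimal saving is $(\log N)^{c(d)}$, with $c(2)=1/2$ and $c(d)\nearrow1$. We settle these questions.

Two quantities enter the answer. The first is the \emph{exponent} of the saving,
\[
\alpha=\min\Big\{1,\ \liminf_{N\to\infty}\frac{\log\psi(N)}{\log\log N}\Big\}\in[0,1].
\]
For the second, a \emph{$q$-pattern} of length $H$ is a tuple $u=(u_1,\dots,u_H)$ of positive reals with $u_{h+1}\ge qu_h$. With $e(x)=e^{2\pi\ii x}$ and $\theta\in\mathbb R^H$, let
\begin{equation}\label{gamma}
\begin{split}
\Gamma_u(f;\theta)&=\lim_{T\to\infty}\frac1T\int_0^T\Big(\sum_{h=1}^Hf(u_hy+\theta_h)\Big)^2dy\\
&=\sum_{h,h'=1}^H\ \sum_{\substack{a,b\in\mathbb Z\\ au_h=bu_{h'}}}\hat f(a)\overline{\hat f(b)}\,e(a\theta_h-b\theta_{h'}),
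\end{split}
\end{equation}
and define
\[
\sigma_q(f)=\sup_{H,u,\theta}\sqrt{\Gamma_u(f;\theta)/H},
\]
where the supremum runs over all $q$-patterns of all lengths and over all $\theta$. By Lemma \ref{lem:sigma} below, $\|f\|_2\le\sigma_q(f)<\infty$.

\begin{thm}\label{main}
Let $q>1$ and let $\psi$ be a saving with exponent $\alpha$.
\begin{enumerate}[label=(\roman*)]
\item If $(n_k)_{k\ge1}$ satisfies \eqref{had} and \eqref{dio}, then for every $f$ as in \eqref{bv},
\[
\|f\|_2\le\Lambda_f\le\max\big\{\|f\|_2,\ \sqrt{1-\alpha}\,\sigma_q(f)\big\}\qquad\text{a.e.}
\]
\item There is a sequence satisfying \eqref{had} and \eqref{dio} such that for every $f$ as in \eqref{bv},
\[
\Lambda_f=\max\big\{\|f\|_2,\ \sqrt{1-\alpha}\,\sigma_q(f)\big\}\qquad\text{a.e.}
\]
\end{enumerate}
\end{thm}

Every constant between the two bounds in (i) occurs: apply (ii) to the saving $\max\{\psi(N),(\log(N+2))^{\alpha'}\}$ with $\alpha\le\alpha'\le1$. Part (i) remains true if for $c=0$ one only assumes $L(N,a,b,0)=o(N)$. Proposition \ref{prop} gives a version with no assumption on $c=0$.

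The first consequence closes the gap between \cite{A} and \cite{AFP}, and contains \cite[Theorem 1]{AFP}.

\begin{cor}\label{cor:all}
Fix $q>1$. Conditions \eqref{had} and \eqref{dio} imply \eqref{lil} for all $f$ as in \eqref{bv} if and only if $\psi(N)\ge(\log N)^{1-o(1)}$. For the sequence in Theorem \ref{main}(ii), the maximum of $\Lambda_f/\|f\|_2$ over the mean zero trigonometric polynomials with $d$ positive frequencies is $\max\{1,\sqrt{(1-\alpha)d}\}$.
\end{cor}

For instance, a saving of order $\log N/(\log\log N)^{100}$ suffices. Next, the conjecture of \cite{AFP} holds with $c(d)=1-1/d$, and the LIL is valid at the critical exponent itself.

\begin{cor}\label{cor:deg}
Condition \eqref{dio} implies \eqref{lil} for all lacunary sequences and all mean zero trigonometric polynomials of degree at most $d$ if and only if $\alpha\ge1-1/d$.
\end{cor}

In fact each function has its own critical exponent. For $\|f\|_2>0$ put
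\[
\sigma_*(f)=\sup_{q>1}\sigma_q(f)\in(0,\infty],\qquad\alpha_f=1-\frac{\|f\|_2^2}{\sigma_*(f)^2}.
\]

\begin{cor}\label{cor:f}
Let $f\sim\sum_{j\ge1}c_j\cos(2\pi jx+\beta_j)$ satisfy \eqref{bv}, where the $c_j\ge0$ are not all zero. Then \eqref{lil} holds for all lacunary sequences satisfying \eqref{dio} if and only if $\alpha\ge\alpha_f$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\alpha_f\le1-\sum c_j^2/(\sum c_j)^2$, with equality if all $\beta_j$ coincide;
\item $\alpha_f=0$ if and only if exactly one $c_j$ is non-zero;
\item $\alpha_f=1$ if $f$ has a jump, that is, if $f(\theta+)\neq f(\theta-)$ for some $\theta$.
\end{enumerate}
\end{cor}

Thus the LIL needs a power of $\log N$ for every function other than a pure harmonic. Finally, let $D_N(x)$ be the discrepancy of $n_1x,\dots,n_Nx$ modulo one.

\begin{cor}\label{cor:disc}
Under \eqref{had} and \eqref{dio},
\[
\frac12\le\limsup_{N\to\infty}\frac{ND_N(x)}{\varphi(N)}\le\frac12\max\Big\{1,\sqrt{(1-\alpha)\frac{q+1}{q-1}}\Big\}\qquad\text{a.e.}
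\]
If $q$ is an odd integer, the sequence in Theorem \ref{main}(ii) attains the upper bound.
\end{cor}

So the value $1/2$ of the independent case is guaranteed as soon as $\alpha\ge2/(q+1)$, and this is optimal for odd $q$. The constant $\frac12\sqrt{(q+1)/(q-1)}$ is Fukuyama's value \cite{F08} for $n_k=q^k$ with $q$ odd; see also \cite{AFF}.

The heuristic behind Theorem \ref{main} is as follows. The sum $S_N/\sqrt N$ behaves like $\sqrt V\,Z$, where $V$ is a random variance and $Z$ is an independent standard Gaussian. Usually $V\approx\|f\|_2^2$. With probability about $(\log N)^{-\alpha}$ it can be as large as $\sigma_q(f)^2$, but essentially never larger. Through this exceptional event, $|S_N|$ exceeds $t\varphi(N)$ with probability about $(\log N)^{-\alpha-t^2/\sigma_q(f)^2}$. This matters for the LIL when it is larger than $1/\log N$. The key step is to show that $Z$ may be taken independent of $V$ even on rare events (Lemma \ref{lem:mix}). Without this, the whole exceptional event has to be discarded, which requires a saving beyond $\log N$.

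\section{The extremal sequence \& its Diophantine equations}\label{sec:con}

If $\alpha=1$, then part (ii) of Theorem \ref{main} follows from part (i), applied to $n_k=\lceil q\rceil^{k^2}$. Indeed, for this sequence and fixed $a\neq b$ we have $|an_k-bn_\ell|\asymp n_{\max\{k,\ell\}}$ apart from finitely many pairs, so $L(N,a,b,c)=\Oh(1)$ uniformly in $c$. In this section we therefore assume $\alpha<1$, which implies $N/\psi(N)\to\infty$.

Two devices are taken from \cite{AFP}. The solutions are spread over many equations by adding a label $m$, and different blocks are made independent by large powers of two. In addition, we insert all possible patterns, together with terms $G_i^h$ which let the binary digits of $x$ select the phases $\theta_h$.

\medskip\noindent\underline{Step 1.} Call two $q$-patterns of the same length equivalent if they satisfy the same relations $au_h=bu_{h'}$ with $a,b\in\mathbb N$. By \eqref{gamma}, $\Gamma_u$ depends only on the class of $u$. A class is determined by which ratios $u_h/u_{h'}$ are rational and by their values. Hence there are countably many classes, and we fix representatives $u^{(0)},u^{(1)},\dots$

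For $i\ge2$ let $\Delta_i=\{(i-1)!+1,\dots,i!\}$. If $i$ is an odd multiple of $2^s$ and the length of $u^{(s)}$ is at most $\min\{i-1,(i-1)!/\psi((i-1)!)\}$, assign the pattern $u^{(s)}$ to the block $\Delta_i$. Otherwise assign the one-term pattern $(1)$. Each $u^{(s)}$ is then assigned to all large $i$ in an arithmetic progression. The length $H_i$ of the assigned pattern divides $\#\Delta_i$, and
\begin{equation}\label{Hi}
H_i=\Oh(N/\psi(N))\qquad\text{for }N\ge(i-1)!.
\end{equation}

\medskip\noindent\underline{Step 2.} Put $n_1=w_1=G_1=H_1=1$. Let $i\ge2$, and suppose that $n_k$ has been defined for $k\le(i-1)!$. Choose powers of two $M_i,G_i,w_i$ with
\begin{equation}\label{par}
\psi(i!)\le M_i<2\psi(i!),\qquad G_i\ge2qiM_i,\qquad w_i>\max\big\{i\,n_{(i-1)!},\ w_{i-1}G_{i-1}^{H_{i-1}+1}\big\}.
\end{equation}
Cut $\Delta_i$ into \emph{packets} of $H_i$ consecutive indices, and label them cyclically by $m=1,\dots,M_i$.

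\medskip\noindent\underline{Step 3.} We treat the packets in increasing order. Let $u$ be the pattern of $\Delta_i$, let $P\subset\Delta_i$ be a packet with label $m$, and let $n^*=n^*(P)$ be the term of the sequence preceding $P$. By Dirichlet's theorem there are arbitrarily large $Q$ and integers $p_h$ with $|p_h-Qu_h|<1/(2i)$ for all $h$. If $k$ has position $h\in\{1,\dots,H_i\}$ in $P$, set
\[
n_k=w_i\,(m+G_i^h+p_h).
\]
Let $k,\ell\in P$ have positions $h,h'$, and let $1\le a,b\le i$. Since $n_k=w_iQu_h+\Oh(1)$ as $Q\to\infty$, we can take $Q=Q(P)$ so large that, for all such $k,\ell,a,b$,
\begin{equation}\label{sep}
n_k>2qi\,n^*,\qquad\text{and}\qquad|an_k-bn_\ell|>i\,n^*\quad\text{if }au_h\ne bu_{h'}.
\end{equation}
If $au_h=bu_{h'}$, then the integer $ap_h-bp_{h'}$ has modulus less than one. Hence
\begin{equation}\label{res}
an_k-bn_\ell=w_i\big((a-b)m+aG_i^h-bG_i^{h'}\big)\qquad\text{if }au_h=bu_{h'}.
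\end{equation}

\begin{lemma}\label{lem:con}
This sequence satisfies \eqref{had} and \eqref{dio}.
\end{lemma}

\begin{proof}
Between packets, \eqref{had} follows from \eqref{sep}. Inside a packet we use $1\le m\le G_i-1$ and $G_i\ge2q$ to get
\[
n_{k+1}/w_i\ge G_i^{h+1}+Qu_{h+1}\ge q(2G_i^h+Qu_h)\ge qn_k/w_i.
\]

Fix $a\ne b$, $c$ and $N$, and put $i_0=\max\{a,b\}$. We say that a solution $(k,\ell)$ of $an_k-bn_\ell=c$ with $k,\ell\le N$ belongs to the packet and the block containing $\max\{k,\ell\}$. Every solution satisfies
\begin{equation}\label{csize}
|c|\le i_0\,n_{\max\{k,\ell\}}.
\end{equation}
We discard the $\Oh(1)$ solutions with $k,\ell\le i_0!$. Call a remaining solution \emph{resonant} if $k,\ell$ lie in the same packet and their positions satisfy $au_h=bu_{h'}$.

Suppose that a non-resonant solution belongs to $P\subset\Delta_i$. Then \eqref{sep} gives $|c|>i\,n^*(P)$, whether or not both indices lie in $P$. By \eqref{csize}, no solution belongs to an earlier packet. So all non-resonant solutions belong to one packet. As each of $k,\ell$ determines the other, there are at most $2H_i$ of them.

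Suppose that a resonant solution belongs to $\Delta_i$. Then $h\ne h'$, so
\[
|aG_i^h-bG_i^{h'}|\ge G_i(G_i-i)>iM_i\ge|a-b|m.
\]
By \eqref{res}, $c$ is a non-zero multiple of $w_i$. By \eqref{par} and \eqref{csize}, no solution belongs to an earlier block. So all resonant solutions belong to one block $\Delta_i$. Given $h$, the position $h'$ is determined, and then \eqref{res} determines $m$. With $N'=\min\{N,i!\}$, at most $N'/(H_iM_i)+2$ packets of $\Delta_i$ with a given label meet $[1,N]$. The number of resonant solutions is thus at most
\[
\frac{N'}{M_i}+2H_i\le\frac{N'}{\psi(N')}+2H_i\le\frac N{\psi(N)}+2H_i.
\]
Together with \eqref{Hi}, this proves \eqref{dio}.
\end{proof}

\section{Further ingredients -- patterns and Gaussian mixtures}

We write $f_d$ for the $d$-th partial sum of the Fourier series of $f$. We also use the norm $\|g\|_A=\sum_j|\hat g(j)|$, which is submultiplicative and dominates $\|g\|_\infty$. The first two lemmas will reduce matters to trigonometric polynomials.

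\begin{lemma}[{Aistleitner \cite[Lemma 3.1]{A}}]\label{lem:tail}
Assume \eqref{had} and \eqref{bv}. Then $\Lambda_{f-f_d}\le Cd^{-1/4}$ a.e., with $C$ independent of $d$.
\end{lemma}

\begin{lemma}\label{lem:sigma}
On the functions satisfying \eqref{bv}, $\sigma_q$ is a finite seminorm with $\sigma_q(f)\ge\|f\|_2$, and $\sigma_q(f-f_d)\to0$ as $d\to\infty$. Under \eqref{had} we have $\|S_N\|_2\le\sigma_q(f)\sqrt N$. If $f$ has at most $d$ positive frequencies, then $\sigma_q(f)\le\sqrt d\,\|f\|_2$.
\end{lemma}

\begin{proof}
The patterns $(1)$ and $(n_1,\dots,n_N)$ give the two lower bounds for $\sigma_q(f)$. We can rewrite \eqref{gamma} as
\begin{equation}\label{gamma2}
\Gamma_u(f;\theta)=\sum_{\xi\in\mathbb R}\Big|\sum_{(j,h):\ ju_h=\xi}\hat f(j)e(j\theta_h)\Big|^2.
\end{equation}
So $\Gamma_u(\cdot\,;\theta)^{1/2}$ is a seminorm, and it is at most $H\|\cdot\|_2$. If every $\xi$ has at most $R$ representations $ju_h$ with $\hat f(j)\ne0$, then the Cauchy--Schwarz inequality gives $\Gamma_u(f;\theta)\le RH\|f\|_2^2$. This proves the last claim. For the part of $f$ with frequencies $J<|j|\le2J$ we can take $R=1+\log2/\log q$. This part has $L^2$ norm $\Oh(J^{-1/2})$, since $\hat f(j)=\Oh(1/|j|)$. Summing over $J=d,2d,4d,\dots$ gives $\sigma_q(f-f_d)=\Oh(d^{-1/2})$, and hence also $\sigma_q(f)<\infty$.
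\end{proof}

The next lemma turns approximate relations into exact ones.

\begin{lemma}\label{lem:model}
Given $q,d,H$, there is an $\eta\in(0,1]$ with the following property. For every $q$-pattern $v$ of length $H$ there is a $q$-pattern $u$ of length $H$ such that, for $1\le a,b\le d$ and all $h,h'$,
\[
au_h\ne bu_{h'}\quad\Longrightarrow\quad|av_h-bv_{h'}|\ge\eta v_1.
\]
\end{lemma}

\begin{proof}
Otherwise, for each $j$ there is a pattern $v^{(j)}$ for which $\eta=1/j$ fails. Pass to a subsequence along which the set $\mathcal R$ of quadruples $(a,b,h,h')$ with $|av_h^{(j)}-bv_{h'}^{(j)}|<v^{(j)}_1/j$ is constant, and along which $v^{(j)}_{h+1}/v^{(j)}_h\to\rho_h\in[q,\infty]$ for all $h<H$. For a quadruple in $\mathcal R$ with $h\le h'$ we obtain $\rho_h\cdots\rho_{h'-1}=a/b$. In particular these factors are finite. Replace every infinite $\rho_h$ by $q$, and put $u_h=\rho_1\cdots\rho_{h-1}$. Then $au_h=bu_{h'}$ for all quadruples in $\mathcal R$, the case $h>h'$ following by symmetry. So $u$ works for every member of the subsequence, a contradiction.
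\end{proof}

A \emph{block system with bound $B>0$} is a finite or infinite sequence of real trigonometric polynomials $Y_r$ such that $\|Y_r\|_A\le B$ and all frequencies of $Y_r$ have modulus in $[\mu_r,\nu_r]$, where
\[
1\le\mu_r\le\nu_r\le\mu_{r+1}/4.
\]
Note that $\sum_{s<r}\nu_s\le\mu_r/3$, and that subsequences of block systems are block systems. Put $T_R=Y_1+\dots+Y_R$. Let $\mathcal F_r$ be the $\sigma$-field generated by the dyadic intervals whose length lies in $(1/(2\nu_r),1/\nu_r]$. Since $\|Y_s'\|_\infty\le2\pi B\nu_s$, the oscillations on an atom of $\mathcal F_r$ satisfy
\begin{equation}\label{osc}
\sum_{s\le r}\operatorname{osc}Y_s\le\frac{8\pi B}3,\qquad\sum_{s\le r}\operatorname{osc}Y_s^2\le\frac{16\pi B^2}3.
\end{equation}

\begin{lemma}\label{lem:max}
Let $(Y_r)_{r\ge1}$ be a block system with bound $B$, let $\delta>0$, and put $R_j=\lceil(1+\delta)^j\rceil$. Then, almost everywhere,
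\[
\limsup_{R\to\infty}\frac{|T_R|}{\varphi(R)}\le2B,\qquad\limsup_{j\to\infty}\max_{R_j\le R\le R_{j+1}}\frac{|T_R-T_{R_j}|}{\varphi(R_j)}\le2B\sqrt\delta.
\]
\end{lemma}

\begin{proof}
We begin with Azuma's argument \cite{Az}. Every non-empty product of distinct $Y_r$ has integral zero, and $e^{zY_r}\le\cosh(zB)+Y_r\sinh(zB)/B$ by convexity. Hence $\E e^{zT_R}\le e^{z^2B^2R/2}$ for real $z$. For $s>r$, termwise integration gives $|\E(Y_s|\mathcal F_r)|\le B\nu_r/\mu_s\le4^{r-s}B$. With \eqref{osc} we get $|T_r-\E(T_R|\mathcal F_r)|\le9B$ for $r\le R$. Doob's inequality for the submartingales $\exp(\pm z\E(T_R|\mathcal F_r))$ now yields
\[
\lambda\Big(\max_{r\le R}|T_r|>y+9B\Big)\le2e^{-y^2/(2B^2R)},\qquad y>0.
\]
For the first claim take $R=2^{j+1}$ and $y=2B\varphi(2^j)$. For the second apply the bound to $(Y_r)_{R_j<r\le R_{j+1}}$ with $y=2B\sqrt\delta\,\varphi(R_j)$. In both cases the probabilities are $\Oh(j^{-2})$, and the Borel--Cantelli lemma applies.
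\end{proof}

We come to the main tool. Let $\Psi(y)=\mathbb P(|Z|>y)$ for a standard Gaussian $Z$, with $\Psi(y/0)=0$ for $y>0$. For an interval $I$, let $\mathbb P_I$ and $\E_I$ refer to normalized Lebesgue measure on $I$. The product used in the proof goes back to Salem and Zygmund \cite{SZ}; see \cite{ABT} for a version with blocks. Here we do not require $V$ to be close to a constant, and use instead that $\|V\|_A$ is bounded.

\begin{lemma}\label{lem:mix}
Let $Y_1,\dots,Y_R$ be a block system with bound $B$, let $N\ge\max\{R,3\}$, and put
\[
X=\frac1{\sqrt N}\sum_{r=1}^RY_r,\qquad V=\frac1N\sum_{r=1}^RY_r^2.
\]
For every interval $I$ of length at least $1/\mu_1$ and every $y>1$,
\[
\E_I\Psi\Big(\frac{y+1}{\sqrt V}\Big)-\frac C{(\log N)^2}\le\mathbb P_I(|X|>y)\le\E_I\Psi\Big(\frac{y-1}{\sqrt V}\Big)+\frac C{(\log N)^2},
\]
where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
Implied constants depend only on $B$. We need a form of Bohr's inequality: if a trigonometric polynomial $g$ has no frequency in $(-\mu,\mu)$, then
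\begin{equation}\label{bohr}
\Big|\int_Ig\Big|\ll\frac{\|g\|_\infty}\mu.
\end{equation}
To see this, fix a Schwartz function $\kappa$ with integral one whose Fourier transform vanishes outside $(-1,1)$. Then $g(x)=\int(g(x)-g(x-s/\mu))\kappa(s)\,ds$, and the integral of the difference over $x\in I$ has modulus at most $2\|g\|_\infty|s|/\mu$.

For real $t$ let $\Pi_r=\prod_{s\le r}(1+\ii tY_s/\sqrt N)$, so that $|\Pi_r|\le e^{B^2t^2/2}$. For real $z$ the numbers $e^{\ii z}$ and $(1+\ii z)e^{-z^2/2}$ have modulus at most one and differ by $\Oh(|z|^3)$. Therefore
\begin{equation}\label{prod}
e^{\ii tX}=\Pi_R\,e^{-t^2V/2}+\Oh(|t|^3N^{-1/2}).
\end{equation}
We have $\Pi_R-1=\sum_{r\le R}g_r$ with $g_r=\ii tN^{-1/2}Y_r\Pi_{r-1}$. The frequencies of $g_r$ have modulus in $[2\mu_r/3,4\nu_r/3]$, and
\[
\|g_r\|_\infty\le\omega:=B|t|e^{B^2t^2/2}N^{-1/2}.
\]
Let $c\in\mathbb Z$. The intervals $[\mu_r/2,3\nu_r/2]$ are disjoint, so $|c|$ lies in at most one of them. For every other $r$, the function $g_r(x)e(cx)$ has no frequency in $(-\mu_r/6,\mu_r/6)$. By \eqref{bohr},
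\[
\big|\E_I[(\Pi_R-1)e(c\,\cdot)]\big|\ll\omega\Big(1+\sum_r\frac1{\mu_r\lambda(I)}\Big)\ll\omega,
\]
uniformly in $c$. Since $\|V\|_A\le B^2$, we have $\|e^{-t^2V/2}\|_A\le e^{B^2t^2/2}$. Expanding $e^{-t^2V/2}$ in its Fourier series and using \eqref{prod}, we obtain
\begin{equation}\label{cf}
\big|\E_Ie^{\ii tX}-\E_Ie^{-t^2V/2}\big|\ll|t|e^{B^2t^2}N^{-1/2}.
\end{equation}

The second expectation is the characteristic function of $\sqrt V\,Z$, with $Z$ independent of $x$. Let $\zeta$ be a further independent variable with a smooth density supported in $[-1/2,1/2]$. Its characteristic function is $\Oh((1+|t|)^{-4})$. Put $t_0=\sqrt{\log N}/(2B)$. By the inversion formula and \eqref{cf}, the probabilities that $X+\zeta$ and $\sqrt V\,Z+\zeta$ lie in a given bounded interval differ by
\[
\ll N^{-1/2}e^{B^2t_0^2}+\int_{t_0}^\infty t^{-5}\,dt\ll(\log N)^{-2}.
\]
Apply this to the intervals $[-y',y']$ with $y'=y\pm1/2$, and use $|\zeta|\le1/2$.
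\end{proof}

Both lower bounds in Theorem \ref{main} will come from the next lemma. Its proof uses L\'evy's extension of the Borel--Cantelli lemma \cite[Chapter VII, \S4]{Doob}: if variables $\xi_i\in[0,1]$ are adapted to a filtration $(\mathcal H_i)$, then almost surely $\sum\xi_i$ and $\sum\E(\xi_i|\mathcal H_{i-1})$ converge or diverge together.

\begin{lemma}\label{lem:low}
Let $(Y_r)_{r\ge1}$ be a block system and let $\mathcal I\subset\mathbb N$ be infinite. For $i\in\mathcal I$ let $W_i\subset\mathbb N$ satisfy $1\le\#W_i\le i!$, with each $W_i$ lying to the right of the preceding ones. Put $V_i=\frac1{i!}\sum_{r\in W_i}Y_r^2$, and let $\gamma,\tau>0$. For almost every $x$ with
\begin{equation}\label{div}
\sum_{i\in\mathcal I}i^{-\gamma}\,\mathbf 1\{V_i(x)\ge\tau^2\}=\infty
\end{equation}
we have $\limsup_{i\in\mathcal I}|\sum_{r\in W_i}Y_r(x)|/\varphi(i!)\ge\tau\sqrt\gamma$.
\end{lemma}

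\begin{proof}
Let $0<\tau'<\tau$ and $0<t<\tau'\sqrt\gamma$. Put $X_i=(i!)^{-1/2}\sum_{r\in W_i}Y_r$ and $\mathcal H_i=\mathcal F_{\max W_i}$, and let $i^-$ be the predecessor of $i$ in $\mathcal I$. Let $A_i$ be the union of the atoms of $\mathcal H_i$ which meet $\{|X_i|>t\sqrt{2\log i}\}$, and let $C_i$ be the union of those which meet $\{V_i\ge\tau^2\}$. By \eqref{osc}, for large $i$ we have $|X_i|\ge t\sqrt{2\log i}-1$ on $A_i$ and $V_i\ge\tau'^2$ on $C_i$.

The atoms of $\mathcal H_{i^-}$ are longer than $1/\mu_{\min W_i}$, so Lemma \ref{lem:mix} applies on each of them. Moreover,
\[
\Psi\big((t\sqrt{2\log i}+1)/\tau'\big)=i^{-t^2/\tau'^2+o(1)}\ge i^{-\gamma}
\]
for large $i$. Hence, for large $i$,
\[
\lambda(A_i|\mathcal H_{i^-})\ge i^{-\gamma}\lambda(C_i|\mathcal H_{i^-})-\Oh(i^{-2}).
\]
Apply L\'evy's lemma first to $i^{-\gamma}\mathbf 1_{C_i}$ and then to $\mathbf 1_{A_i}$. It shows that almost every $x$ satisfying \eqref{div} lies in infinitely many $A_i$. Since $\log\log i!\sim\log i$, the limsup is at least $t$. Finally, $t$ can be taken arbitrarily close to $\tau\sqrt\gamma$.
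\end{proof}

\section{The law of the iterated logarithm}

Let $s_-(f)$ and $s_+(f)$ be the lower and upper limits of $\|S_N\|_2/\sqrt N$. We prove part (i) of Theorem \ref{main} in the following more general form.

\begin{prop}\label{prop}
Assume \eqref{had}, and assume \eqref{dio} only for $c\ne0$. Then for every $f$ as in \eqref{bv},
\[
s_-(f)\le\Lambda_f\le\max\big\{s_+(f),\ \sqrt{1-\alpha}\,\sigma_q(f)\big\}\qquad\text{a.e.}
\]
\end{prop}

When $f$ is replaced by $f_d$, each of $s_\pm(f)$, $\|f\|_2$ and $\sigma_q(f)$ changes by at most $\sigma_q(f-f_d)$, and $\Lambda_f$ changes by at most $\Lambda_{f-f_d}$. By Lemmas \ref{lem:tail} and \ref{lem:sigma}, we may therefore assume \emph{throughout this section} that $f\ne0$ is a trigonometric polynomial of degree $d$. All limits in auxiliary parameters are taken along sequences, so that only countably many null sets occur.

\begin{proof}[Proof of Proposition \ref{prop}]
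\underline{Step 1: Long and short blocks.} Choose $D\in\mathbb N$ with $q^D\ge4d$, let $H\ge D$ be an integer, and put $K=H+D$. Split $\mathbb N$ into consecutive blocks of lengths $H,D,H,D,\dots$. Let $Y_r$ and $\widetilde Y_r$ be the sums of $f(n_kx)$ over the $r$-th long and the $r$-th short block. Both sequences are block systems, with bounds $H\|f\|_A$ and $D\|f\|_A$. Here $\mu_r$ is the smallest $n_k$ in the block, and $\nu_r$ is $d$ times the largest. Put
\[
\varepsilon=\frac{D\|f\|_A}{\sqrt K},\qquad T_R=\sum_{r\le R}Y_r,\qquad\Lambda^{(H)}=\limsup_{R\to\infty}\frac{|T_R|}{\varphi(RK)}.
\]
By Lemma \ref{lem:max} for $(\widetilde Y_r)$, and by the orthogonality of the $\widetilde Y_r$,
\begin{equation}\label{short}
|\Lambda_f-\Lambda^{(H)}|\le2\varepsilon\quad\text{a.e.},\qquad\|S_{RK}-T_R\|_2\le\varepsilon\sqrt{RK}.
\end{equation}
As $\varepsilon\to0$ for $H\to\infty$, it suffices to prove for fixed $H$ that
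\begin{equation}\label{goal}
s_-(f)-\varepsilon\le\Lambda^{(H)}\le\max\big\{s_+(f)+\varepsilon,\ \sqrt{1-\alpha}\,\sigma_q(f)\big\}\qquad\text{a.e.}
\end{equation}
From now on $N=RK$, and implied constants are independent of $R$ and $c$.

\medskip\noindent\underline{Step 2: Two estimates for the variance.} Let $V^{(N)}=N^{-1}\sum_{r\le R}Y_r^2$. Its mean is $\|T_R\|_2^2/N$. We claim that for each $\delta>0$,
\begin{align}
\lambda\big(|V^{(N)}-\|T_R\|_2^2/N|>\delta\big)&=\Oh(1/\psi(N)),\label{typ}\\
\lambda\big(V^{(N)}>\sigma_q(f)^2+\delta\big)&=\Oh(1/N).\label{cap}
\end{align}
Both estimates rest on the expansion
\begin{equation}\label{square}
Y_r(x)^2=\sum_{k,\ell}\ \sum_{0<|a|,|b|\le d}\hat f(a)\overline{\hat f(b)}\,e((an_k-bn_\ell)x),
\end{equation}
where $k,\ell$ run through the $r$-th long block.

For \eqref{typ} we use second moments, as in \cite{AB,AFP2}. Let $c\ne0$. If $a,b$ are distinct and have the same sign, then $an_k-bn_\ell=c$ has $\Oh(N/\psi(N))$ solutions with $k,\ell\le N$, by assumption. If $a=b$, or if the signs are opposite, then every solution satisfies $1-1/q\le|c|/n_{\max\{k,\ell\}}\le2d$, which leaves $\Oh(1)$ solutions. Thus all non-constant Fourier coefficients of $V^{(N)}$ are $\Oh(1/\psi(N))$. Since $\|V^{(N)}\|_A=\Oh(1)$, Parseval's identity shows that $V^{(N)}$ has variance $\Oh(1/\psi(N))$. Chebyshev's inequality gives \eqref{typ}.

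For \eqref{cap}, apply Lemma \ref{lem:model} to the pattern $v$ formed by the $n_k$ of the $r$-th long block, and let $u$ be the resulting pattern. By \eqref{gamma}, the terms of \eqref{square} whose positions satisfy $au_h=bu_{h'}$ add up to
\[
\Gamma_u\big(f;(v_1x,\dots,v_Hx)\big)\le H\sigma_q(f)^2.
\]
Let $U_r$ be the sum of the other terms. Then $\|U_r\|_\infty=\Oh(1)$, and the frequencies of $U_r$ have modulus in $[\eta\mu_r,2\nu_r]$. Hence $U_r$ and $U_s$ are orthogonal once $\eta4^{|r-s|}>2$, and so $\|\sum_{r\le R}U_r\|_2^2=\Oh(N)$. Since $V^{(N)}\le\sigma_q(f)^2+N^{-1}\sum_{r\le R}U_r$, Chebyshev's inequality gives \eqref{cap}.

\medskip\noindent\underline{Step 3: The upper bound.} Let $t$ exceed the right-hand side of \eqref{goal}. Choose $t_1>s_+(f)+\varepsilon$ and $t_2>\sigma_q(f)$ such that $t>t_1$ and $t>\sqrt{1-\alpha}\,t_2$. By \eqref{short} and \eqref{typ}, we have $V^{(N)}\le t_1^2$ outside a set of measure $\Oh(1/\psi(N))$. By \eqref{cap}, we have $V^{(N)}\le t_2^2$ outside a set of measure $\Oh(1/N)$. Lemma \ref{lem:mix} with $I=[0,1]$ therefore gives
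\[
\lambda\big(|T_R|>t\varphi(N)\big)\ll(\log N)^{-t^2/t_1^2+o(1)}+\frac{(\log N)^{-t^2/t_2^2+o(1)}}{\psi(N)}+(\log N)^{-2}.
\]
Now $\psi(N)\ge(\log N)^{\alpha-o(1)}$ and $\alpha+t^2/t_2^2>1$. So the right-hand side is $\Oh((\log N)^{-\beta})$ for some $\beta>1$. This is summable along $R_j=\lceil(1+\delta)^j\rceil$ for every $\delta>0$. By the Borel--Cantelli lemma and Lemma \ref{lem:max}, we get $\Lambda^{(H)}\le t+2H\|f\|_A\sqrt\delta$ a.e. Letting $\delta\to0$ and then decreasing $t$ proves the upper bound in \eqref{goal}.

\medskip\noindent\underline{Step 4: The lower bound.} We may assume $s_-(f)>\varepsilon$. Let $0<\tau<s_-(f)-\varepsilon$ and $0<\gamma<1$. We apply Lemma \ref{lem:low} with $W_i=\{r:(i-1)!<rK\le i!\}$ for $i>K$. Here $V_i=V^{(i!)}+\Oh(1/i)$ uniformly in $x$, so \eqref{short} and \eqref{typ} give $\lambda(V_i\ge\tau^2)\to1$. Consequently $J^{-1}\#\{K<i\le J:V_i\ge\tau^2\}\to1$ in $L^1$, and thus almost everywhere along a subsequence of the $J$. As $\gamma<1$, this implies \eqref{div} a.e. By Lemma \ref{lem:max}, $T_{(i-1)!/K}=o(\varphi(i!))$ a.e. Hence $\Lambda^{(H)}\ge\tau\sqrt\gamma$ a.e., and \eqref{goal} follows.
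\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $L(N,a,b,0)=o(N)$ for all $a\ne b$, then expanding the square gives $\|S_N\|_2^2=N\|f\|_2^2+o(N)$. Thus $s_\pm(f)=\|f\|_2$, and Proposition \ref{prop} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The case $\alpha=1$ was dealt with in Section \ref{sec:con}. Let $\alpha<1$, and take the sequence constructed there. By Lemma \ref{lem:con} and part (i), it suffices to show that $\Lambda_f\ge\tau\sqrt\gamma$ a.e.\ whenever $0<\tau<\sigma_q(f)$ and $0<\gamma<1-\alpha$.

Choose $\tau_1>\tau$, a pattern $u=u^{(s)}$ of length $H$, and $\theta\in[0,1)^H$ such that $\Gamma_u(f;\theta)>H\tau_1^2$. By continuity there is a $\rho\in\mathbb N$ such that this inequality persists if each $\theta_h$ is changed by at most $2^{1-\rho}$ modulo one. Let $\mathcal I$ be the set of $i\ge\max\{2d,2^\rho\}$ to which $u$ is assigned.

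For a packet $P\subset\Delta_i$ with $i\in\mathcal I$, put $Y_P(x)=\sum_{k\in P}f(n_kx)$. By \eqref{sep}, these functions form a block system. If $P$ has label $m$, then \eqref{gamma} and \eqref{res} give
\begin{equation}\label{packet}
Y_P(x)^2=\Gamma_u\Big(f;\big(w_i(m+G_i^h)x\big)_{h\le H}\Big)+U_P(x),
\end{equation}
where $U_P$ collects the terms with $au_h\ne bu_{h'}$. The $U_P$ are uniformly bounded. By \eqref{sep}, the frequencies of $U_P$ have modulus in $(i\,n^*(P),\,2d\max_{k\in P}n_k]$. These intervals are disjoint because $i\ge2d$. Thus $\|\frac1{i!}\sum_{P\subset\Delta_i}U_P\|_2^2=\Oh(1/i!)$, and so
\begin{equation}\label{UP}
\frac1{i!}\sum_{P\subset\Delta_i}U_P\to0\qquad\text{a.e.}
\end{equation}

Let $E_i$ be the set of $x\in[0,1)$ whose fractional parts satisfy two conditions: $\{w_ix\}<2^{-\rho}/M_i$, and for each $h\le H$ the number $\{w_iG_i^hx\}$ has the same first $\rho$ binary digits as $\theta_h$. Since $G_i\ge2^\rho M_i$, these conditions prescribe disjoint groups of binary digits of $x$. By \eqref{par}, all of these digits have positions in $(\log_2w_i,\log_2w_{i+1}]$. Hence the sets $E_i$ are independent, and
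\[
\lambda(E_i)=2^{-\rho(H+1)}M_i^{-1}\gg1/\psi(i!).
\]
On $E_i$, the first term on the right of \eqref{packet} exceeds $H\tau_1^2$ for all labels $m\le M_i$ simultaneously. There are $(1-1/i)\,i!/H$ packets in $\Delta_i$. In view of \eqref{UP}, for almost every $x$ and all large $i\in\mathcal I$,
\begin{equation}\label{onE}
x\in E_i\quad\Longrightarrow\quad V_i(x):=\frac1{i!}\sum_{P\subset\Delta_i}Y_P(x)^2\ge\tau^2.
\end{equation}

We claim that $\sum_{i\in\mathcal I}i^{-\gamma}/\psi(i!)=\infty$. The terms are non-increasing, and $\mathcal I$ contains an infinite arithmetic progression. So otherwise the sum over all $i$ would converge, and monotonicity would give $\psi(i!)\ge i^{1-\gamma}$ for large $i$. Since $\log\log N\sim\log i$ for $i!\le N<(i+1)!$, this would imply $\alpha\ge1-\gamma$, a contradiction.

By independence and L\'evy's lemma, $\sum_{i\in\mathcal I}i^{-\gamma}\mathbf 1_{E_i}=\infty$ a.e. With \eqref{onE}, this gives \eqref{div} a.e. Lemma \ref{lem:low}, with $W_i$ the set of packets in $\Delta_i$, yields
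\[
\limsup_{i\in\mathcal I}\frac{|S_{i!}-S_{(i-1)!}|}{\varphi(i!)}\ge\tau\sqrt\gamma\qquad\text{a.e.}
\]
By part (i) we have $S_{(i-1)!}=o(\varphi(i!))$ a.e., and the proof is complete.
\end{proof}

\section{The critical exponents}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $g\ge q$ be an integer and $f(x)=\sum_{j=0}^{d-1}\cos(2\pi g^jx)$. For $u_h=g^h$, formula \eqref{gamma2} gives $\Gamma_u(f;0)\ge(H-d+1)d^2/2$. So this $f$ attains the bound $\sigma_q(f)\le\sqrt d\,\|f\|_2$ of Lemma \ref{lem:sigma}. The second claim now follows from Theorem \ref{main}(ii). Letting $d\to\infty$ shows that $\alpha=1$ is necessary in the first claim. It is sufficient by Theorem \ref{main}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:f}]
By Theorem \ref{main}, the LIL \eqref{lil} holds for all the sequences in question exactly when $(1-\alpha)\sigma_q(f)^2\le\|f\|_2^2$ for all $q>1$. This means $\alpha\ge\alpha_f$.

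Next we show that for all $J\ge2$ and $\theta\in\mathbb R$,
\begin{equation}\label{star}
\sqrt2\,\Big|\sum_{j=1}^J\Big(1-\frac jJ\Big)\hat f(j)e(j\theta)\Big|\le\sigma_*(f)\le\frac1{\sqrt2}\sum_{j\ge1}c_j.
\end{equation}
(For the role of $\sum c_j$ and of equal phases in the LIL without Diophantine conditions, see Fukuyama \cite{F04}.) The upper bound follows from Lemma \ref{lem:sigma} and the triangle inequality. For the lower bound, let $p$ be the Fej\'er mean of $f$ with coefficients $(1-|j|/J)_+\hat f(j)$. It is an average of translates of $f$, so $\sigma_*(p)\le\sigma_*(f)$ by Minkowski's inequality. Let $u$ list the divisors of $(J!)^E$ in increasing order. This is a $q$-pattern for some $q>1$. As $E\to\infty$, the proportion of divisors $\xi$ which are multiples of $J!$ tends to one. For these $\xi$, all quotients $\xi/j$ with $1\le j\le J$ occur in $u$. Take all $\theta_h=\theta$ in formula \eqref{gamma2} for $p$, and keep only the terms $\pm\xi$. This gives the lower bound in \eqref{star}.

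Part (a) follows from \eqref{star} with $\theta=0$ and $J\to\infty$. It also gives $\alpha_f=0$ for a pure harmonic. Conversely, let $c_ac_b\ne0$ with $b<a$, and take $u=(b,a)$. By \eqref{gamma}, the function $\theta\mapsto\Gamma_u(f;(\theta,0))-2\|f\|_2^2$ is real and continuous, has mean zero, and has a non-zero $a$-th Fourier coefficient. It is therefore positive somewhere. Thus $\sigma_*(f)>\|f\|_2$, which proves (b).

For (c), let $\omega=f(\theta+)-f(\theta-)\ne0$. We have $2\pi\ii j\hat f(j)e(j\theta)=\int_{\mathbb R/\mathbb Z}e(j(\theta-x))\,df(x)$. By dominated convergence, the averages of these numbers over $1\le j\le J$ tend to $\omega$. By partial summation, the sum on the left of \eqref{star} equals $(\omega/(2\pi\ii)+o(1))\log J$. Hence $\sigma_*(f)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
By Corollary \ref{cor:f}(a) and the Cauchy--Schwarz inequality, $\alpha_f\le1-1/d$ for every $f\neq0$ of degree at most $d$. Equality holds for $f(x)=\sum_{j=1}^d\cos(2\pi jx)$.
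\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
For an interval $I\subset[0,1)$ let $f_I(x)=\mathbf 1_I(\{x\})-\lambda(I)$. We use a result of Fukuyama (see \cite{F08,FM}): under \eqref{had},
\[
\limsup_{N\to\infty}\frac{ND_N(x)}{\varphi(N)}=\sup_I\Lambda_{f_I}(x)\qquad\text{a.e.},
\]
where $I$ runs through the half-open intervals with rational endpoints. We have $\max_I\|f_I\|_2=1/2$. By Theorem \ref{main}, it remains to show that $\sigma_q(f_I)^2\le\frac{q+1}{4(q-1)}$, with equality for $I=[0,1/2)$ when $q$ is an odd integer.

For $n\in\mathbb N$ we have
\[
\sum_{j\ne0}|\hat f_I(nj)|^2=\sum_{j\ne0}\frac{\sin^2(\pi jn\lambda(I))}{(\pi jn)^2}=\frac{\{n\lambda(I)\}(1-\{n\lambda(I)\})}{n^2}\le\frac1{4n^2}.
\]
The inner sum in \eqref{gamma} vanishes if $u_{h'}/u_h$ is irrational. If $u_{h'}/u_h=n/n'$ in lowest terms, it runs over $(a,b)=(nj,n'j)$. By Cauchy--Schwarz its modulus is then at most $1/(4nn')\le q^{-|h-h'|}/4$. Summing over $h,h'$ gives the upper bound. For $I=[0,1/2)$ and odd $q$ we have $\hat f_I(qj)=\hat f_I(j)/q$. With $u_h=q^h$ and $\theta=0$, the inner sum is then exactly $q^{-|h-h'|}/4$. Letting $H\to\infty$ gives equality.
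\end{proof}

\end{document}
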